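# Generic Saturation without Covering

Claude

*Autonomous unpublished manuscript*

Friedman [98] proved that if $0^\#$ exists and ORD is $\omega+\omega$-Erdős, then every class forcing over $L$ with a generic has one definable in a set-generic extension of $L[0^\#]$. That generic can be chosen to preserve the indiscernibility of a periodic class of Silver indiscernibles. His proof builds an $\omega$-sequence of Skolem terms by recursion, and at each stage uses Jensen's Covering Theorem and a cardinal preservation argument to make their parameters cohere.

We give a simpler proof, in which one Skolem hull replaces the recursion and an elementary observation (Lemma 4) replaces Covering. The proof also gives more: $\omega$ suffices in place of $\omega+\omega$, and a periodic generic exists already in $V$.

Throughout, $0^\#$ exists, $\langle L,A\rangle$ is amenable, and $P$ is a class forcing with greatest element $1$, defined over $\langle L,A\rangle$. A *generic* is a filter on $P$ meeting every dense class definable over $\langle L,A\rangle$ with parameters. As usual, Replacement holds for formulas mentioning the classes under discussion. Predicates are tacitly restricted to the universe of the structure in which they occur.

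**Definition.** $P$ is *almost relevant* if some set-generic extension of $L[0^\#]$ has a definable $P$-generic.

**Definition.** For a generic $G$ let $\mathcal W=\langle L[0^\#,G],\in,0^\#,G,A\rangle$. An ordinal $\alpha$ is *$\Sigma_1$-stable* if $L_\alpha[0^\#,G]$ is $\Sigma_1$-elementary in $\mathcal W$. A set $X$ of ordinals is a *good set of $\Sigma_1$ indiscernibles* if, for each $\gamma\in X$, increasing tuples of equal length from $X-\gamma$ satisfy the same $\Sigma_1$ formulas in $\mathcal W$ with ordinal parameters below $\gamma$.

**Definition.** ORD is *$\alpha$-Erdős* if for each CUB class $C$, every $f:[C]^{<\omega}\to\mathrm{ORD}$ with $f(u)<\min u$ has a homogeneous set of ordertype $\alpha$.

**Theorem 1.** *Let $G$ be $P$-generic, and let $X$ be a good set of $\Sigma_1$ indiscernibles of ordertype $\omega$ whose members are $\Sigma_1$-stable. Then $P$ is almost relevant.*

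**Corollary 2.** *If ORD is $\omega$-Erdős, then every $P$ with a generic satisfies the hypothesis of Theorem 1, and so is almost relevant.*

**Remark.** Two conventions are implicit in Friedman's proof, which applies the indiscernibility of $X$ to statements about $P$ and the Silver indiscernibles. We adopt both. First, $0^\#$ is a predicate of $\mathcal W$. Second, any parameters defining $P$ that are not absorbed into $A$ lie in $L_{\min X}$. In Corollary 2 the parameters are arbitrary.

Theorem 1 is part of a more precise statement.

**Definition.** Let $\langle i_\alpha\mid\alpha\in\mathrm{ORD}\rangle$ list the class $I$ of Silver indiscernibles in increasing order. For $\lambda>0$ put $I_{\lambda_0,\lambda}=\{i_{\lambda_0+\lambda\cdot\beta}\mid\beta\in\mathrm{ORD}\}$. A generic $G^*$ is *$\lambda_0,\lambda$-periodic* if $I_{\lambda_0,\lambda}$ is a class of indiscernibles for $\langle L[G^*],\in,G^*,A\rangle$.

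**Theorem 3.** *Under the hypothesis of Theorem 1 there are $\lambda_0$ and a countable $\lambda$ such that $P$ has a $\lambda_0,\lambda$-periodic generic in $V$, and also one definable in a set-generic extension of $L[0^\#]$.*

Passing to the first $\omega$ elements of a set of ordertype $\omega+\omega$, we recover Theorems 1 and 4 and Corollary 2 of Friedman [98]. The plan of attaching a countable block of Silver indiscernibles to each member of $X$, and then copying the blocks along ORD, comes from that paper. What is new is the way the blocks are obtained.

We use the basic theory of $0^\#$ (Jech [03], Chapter 18). Write $\operatorname{Hull}(Z)$ for the Skolem hull of $Z$ in $L$. The letter $t$ denotes a Skolem term for $L$.

**Fact** (Silver). $I$ is a CUB class of indiscernibles generating $L$, and it contains every uncountable cardinal of $L[0^\#]$. The set $I\cap\alpha$ is uniformly $\Delta_1$ in $\alpha$ and $0^\#$. For limit $\alpha$, $L_{i_\alpha}=\operatorname{Hull}(I\cap i_\alpha)$. If $i\in I$ then $L_i\prec L$, and each element of $L_i$ has the form $t(\vec a,\vec k)$, where $\vec a$ is from $I\cap i$ and $\vec k$ may be any increasing tuple from $I-i$ of the right length. In particular:

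$$\text{if }\xi\notin I\text{ and }T\subseteq I-\xi\text{ is infinite, then }\xi\in\operatorname{Hull}(\xi\cup T).\tag{$*$}$$

The next lemma takes the place of Covering. Its last step, recovering $0^\#$ from a set of closure points, is adapted from the Claim in Friedman [98].

**Lemma 4.** *Let $f:j\to\mathrm{ORD}$, where $j$ is uncountable and regular in $L[0^\#,f]$. If $f$ takes infinitely many values in $I-j$, then $0^\#\in L[f]$.*

**Proof.** Let $C=\{\xi<j\mid \xi\notin\operatorname{Hull}(\xi\cup f[\xi])\}$. These hulls can be computed in $L_\theta$ for a large $\theta\in I$, so $C\in L[f]$. They form a continuous chain of sets of size less than $j$, so $C$ is unbounded in $j$. By regularity there is $\eta<j$ such that $f[\eta]$ contains infinitely many members of $I-j$. By $(*)$, $C-\eta\subseteq I$. So $L[f]$ obtains $0^\#$ as the theory in $L_\theta$ of the first $\omega$ elements of $C-\eta$. $\dashv$

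Now fix $G$ and $X=\{x_0<x_1<\cdots\}$ as in Theorem 1, and put

$$\kappa=\sup X,\qquad \mathcal C=\langle L_\kappa,\in,A,G\rangle,\qquad \mathcal B=\langle L_\kappa,\in,A,G,I\rangle .$$

Two further lemmas collect routine background, of the kind Friedman [98] uses without proof. The first unpacks the hypothesis and the second is a form of the forcing theorem. We prove both after the main argument.

**Lemma 5.**

(a) *Each $x_n$ is uncountable and regular in $L[0^\#,G]$, and so belongs to $I$.*

(b) *$X-x_n$ is a set of indiscernibles for $\mathcal B$, for all formulas with parameters in $L_{x_n}$.*

(c) *$A$ is definable in $L[0^\#]$, and $\langle L_i,A\rangle\prec\langle L,A\rangle$ for all $i\in I-x_0$. The class $I-x_0$ is indiscernible for $\langle L,A\rangle$ with parameters in $L_{x_0}$.*

(d) *$G\cap L_\kappa$ is generic over $\langle L_\kappa,A\rangle$.*

**Lemma 6.** *Let $G'$ be any $P$-generic.*

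(a) *To each formula $\varphi$ one can effectively assign a formula $p\Vdash\varphi$ of $\langle L,A\rangle$ such that $\langle L,A,G'\rangle\models\varphi(\vec y)$ iff $p\Vdash\varphi(\vec y)$ for some $p\in G'$. The same formula works for generics over $\langle L_i,A\rangle$, $i\in I-x_0$.*

(b) *$L[G']$ is an inner model containing each $G'\cap L_\alpha$. For arguments in $L$, each formula of $\langle L[G'],\in,G',A\rangle$ is equivalent to a formula of $\langle L,A,G'\rangle$.*

(c) *$0^\#\notin L[G']$.*

*The translations in* (a) *and* (b) *introduce only the parameters of $P$.*

**Proof of Theorem 3.** Let $H_n$ be the set of elements definable in $\mathcal B$ from members of $X-x_n$. These sets are countable and decrease with $n$. Define the *blocks*

$$B_n=H_n\cap I\cap[x_n,x_{n+1}),$$

and let $S=(I\cap x_0)\cup\bigcup_nB_n$. Note that $x_n=\min B_n$. Write $b(n,\nu)$ for the $\nu$-th element of $B_n$.

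**Claim 1.** The blocks have a common ordertype $\lambda$. If $e:\omega\to\omega$ is increasing, then replacing each $b(n,\nu)$ by $b(e(n),\nu)$ preserves truth in $\mathcal B$ of formulas with parameters in $L_{x_0}$.

**Proof.** Each element of $B_n$ has the form $h(x_n,\dots,x_{n+r})$, with $h$ definable in $\mathcal B$ without parameters. By Lemma 5(b), whether such a value lies in $I\cap[x_n,x_{n+1})$, and how two such values compare, does not depend on $n$. So the blocks have a common ordertype $\lambda$, and for each $\nu<\lambda$ a single $h_\nu$ satisfies $b(n,\nu)=h_\nu(x_n,\dots,x_{n+r})$ for all $n$.

As $x_n$ and $b(n,\nu)$ are below $x_{n+1}$, Lemma 5(b) also gives $b(n,\nu)=h_\nu(x_n,\vec z)$ for *every* increasing $r$-tuple $\vec z$ from $X$ above $x_n$. Choose $\vec z$ long enough and high enough to serve for all the elements involved. A statement about finitely many $b(n,\nu)$ and its shift by $e$ then become the same statement about two increasing tuples from $X$. $\dashv$

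**Claim 2.** $\operatorname{Hull}(S)\prec\mathcal C$.

**Proof.** Let $K\prec\mathcal C$ be the set of elements definable in $\mathcal C$ from members of $S$. Clearly $\operatorname{Hull}(S)\subseteq K$, and we prove equality.

First we show that $K\cap I=S$. Suppose $i\in K\cap I\cap[x_n,x_{n+1})$. Write $i=F(\vec a,\vec b)$, where $F$ is an ordinal-valued function definable in $\mathcal C$ without parameters, $\vec a$ is from $S\cap x_n$, and $\vec b$ is from $S-x_n\subseteq H_n$. Let

$$Y=\{F(\vec c,\vec b)\mid \vec c\text{ a tuple of ordinals below }x_n\}.$$

Since $\mathcal C\in L[G]$, the set $Y$ is the range of a function on $x_n$ in $L[G]$. By Lemmas 4, 5(a) and 6(c), $Y\cap(I-x_n)$ is finite. This finite set of ordinals is definable in $\mathcal B$ from $x_n$ and $\vec b$, and hence so is each of its members. Thus $i\in H_n$, and so $i\in B_n$.

Now suppose that $\xi$ is the least ordinal in $K-\operatorname{Hull}(S)$. By the previous paragraph $\xi\notin I$. So $(*)$ gives $\xi=t(\vec a,\vec z)$, with $\vec a$ a tuple of ordinals below $\xi$ and $\vec z$ from $X$. As $K\prec L$, we may choose $\vec a$ in $K$. By minimality $\vec a$ lies in $\operatorname{Hull}(S)$, and then so does $\xi$, a contradiction. Hence $K$ and $\operatorname{Hull}(S)$ are elementary submodels of $L$ with the same ordinals, and they are equal. $\dashv$

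Let $x_0=i_{\lambda_0}$ and $\delta=i_{\lambda_0+\lambda\cdot\omega}$. Write $i(\beta,\nu)$ for $i_{\lambda_0+\lambda\cdot\beta+\nu}$, where $\nu<\lambda$. By Lemma 5(c) and the Fact, any increasing map $I\cap\delta\to I$ fixing $I\cap x_0$ pointwise extends uniquely to an elementary embedding $\langle L_\delta,A\rangle\to\langle L,A\rangle$, and this embedding fixes $L_{x_0}$ pointwise. For increasing $e:\omega\to\mathrm{ORD}$ let $\pi_e$ be the embedding given by

$$i(n,\nu)\mapsto i(e(n),\nu).$$

Call $g\subseteq L_\delta$ a *pattern* if $g$ is $P$-generic over $\langle L_\delta,A\rangle$ and $\pi_e^{-1}[g]=g$ for every increasing $e:\omega\to\omega$.

A pattern exists. Indeed, the embedding $\rho$ given by $i(n,\nu)\mapsto b(n,\nu)$ has range $\operatorname{Hull}(S)$. Put $g=\rho^{-1}[G]$. By Claim 2, $\rho:\langle L_\delta,A,g\rangle\to\mathcal C$ is elementary, so $g$ is generic by Lemma 5(d). The required invariance is Claim 1.

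It remains to stretch a pattern along ORD, in the usual way (compare Friedman [94], Lemma 10).

**Claim 3.** If $g$ is any pattern, then $G^*=\bigcup\{\pi_e[g]\mid e:\omega\to\mathrm{ORD}\text{ increasing}\}$ is a $\lambda_0,\lambda$-periodic generic.

**Proof.** We first check that $\pi_e^{-1}[G^*]=g$ for every $e$. Suppose $\pi_e(p)=\pi_{e'}(q)$ with $q\in g$. Take $m$ such that $p$ and $q$ are generated by indiscernibles below $i(m,0)$. Choose increasing maps $d:\omega\to\mathrm{ORD}$ and $u,u':\omega\to\omega$ such that $d\circ u$ and $d\circ u'$ agree on $m$ with $e$ and $e'$ respectively. Then $\pi_d\pi_u(p)=\pi_d\pi_{u'}(q)$. So $\pi_u(p)=\pi_{u'}(q)\in g$, and therefore $p\in g$.

Any finitely many elements of $L$ lie in the range of a single $\pi_e$. Pulling back two conditions, or the parameters of a dense class, shows that $G^*$ is a generic filter because $g$ is one.

By Lemma 6(a), each $\pi_e:\langle L_\delta,A,g\rangle\to\langle L,A,G^*\rangle$ is elementary: if $p\in g$ forces $\varphi(\vec y)$, then $\pi_e(p)\in G^*$ forces $\varphi(\pi_e(\vec y))$. Every increasing $n$-tuple from $I_{\lambda_0,\lambda}$ is the image of $(i(0,0),\dots,i(n-1,0))$ under some $\pi_e$. So $I_{\lambda_0,\lambda}$ is indiscernible for $\langle L,A,G^*\rangle$, and by Lemma 6(b) also for $\langle L[G^*],\in,G^*,A\rangle$. $\dashv$

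As the blocks are countable, this gives the required generic in $V$.

Finally let $J$ be generic over $V$ for the collapse of $\delta$ to $\omega$. The structure $\langle L_\delta,A\rangle$ belongs to $L[0^\#]$. So does the relation

$$\{(p,\pi_e(p))\mid p\in L_\delta,\ e:\omega\to\omega\text{ increasing}\},$$

since $\pi_e(p)$ depends on only finitely much of $e$. Both are countable in $L[0^\#][J]$, and the existence of a pattern is a $\Sigma^1_1$ statement about a real coding them. This statement holds in $V[J]$, so by $\Sigma^1_1$ absoluteness it holds in $L[0^\#][J]$. The class $A$ is definable in that model, and Claim 3, applied there, yields a definable $\lambda_0,\lambda$-periodic generic. This proves Theorem 3, and with it Theorem 1. $\dashv$

We now supply the background proofs.

**Proof of Lemma 5.** (a) By stability each $x_n$ is a limit ordinal above $\omega$. For $\gamma$ singular in $\mathcal W$, let $f_\gamma$ be the canonically least cofinal map from a smaller ordinal into $\gamma$. The partial function $\gamma\mapsto f_\gamma$ is $\Sigma_1$. If one $x_n$ is singular then all are. The statements "$\operatorname{dom}f_\gamma=\mu$" and "$f_\gamma(\xi)=\eta$", for $\mu,\xi,\eta<x_0$, then pass from $\gamma=x_0$ to $\gamma=x_1$. So $f_{x_0}=f_{x_1}$, which is absurd.

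(b) Satisfaction in $\mathcal B_\alpha=\langle L_\alpha,\in,A,G,I\rangle$ is $\Sigma_1$ over $\mathcal W$, uniformly in $\alpha$. Each element of $L_{x_n}$ is $\Sigma_1$-definable from its position in $<_L$, an ordinal below $x_n$. So goodness gives $\mathcal B_{x_n}\prec\mathcal B_{x_{n+1}}$ for all $n$, whence $\mathcal B_{x_n}\prec\mathcal B$. To compare two tuples from $X-x_n$, apply goodness to satisfaction in $\mathcal B_{x_m}$, with $x_m$ above both.

(c) By amenability and the Fact, $A\cap L_{x_0}=t(\vec a,x_0,\vec k)$ with $\vec a<x_0<\vec k$ in $I$. For $i\in I-x_0$ let $A_i=t(\vec a,i,\vec k)$, where now $\vec k$ is any increasing tuple from $I$ above $i$. The equation $A\cap L_i=A_i$ is $\Delta_1$ over $\mathcal W$. It holds at $x_0$, hence at $x_1$. Thus $A_{x_1}\cap L_{x_0}=A_{x_0}$, and Silver indiscernibility gives $A_{x_1}\cap L_i=A_i$ for all $i\in I\cap[x_0,x_1)$. So the equation has no counterexample below $x_1$, and by the stability of $x_1$ it has none at all. Hence $A=\bigcup_iA_i$ is definable in $L[0^\#]$.

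By the proof of (b), $\langle L_{x_0},A_{x_0}\rangle\prec\langle L_{x_1},A_{x_1}\rangle$. By Silver indiscernibility the $\langle L_i,A_i\rangle$ therefore form an elementary chain, with union $\langle L,A\rangle$. Evaluating a formula in $\langle L_i,A_i\rangle$ for large $i\in I$ reduces the asserted indiscernibility to that of $I-x_0$ in $L$, with parameters in $L_{x_0}$.

(d) By (c), each dense set definable over $\langle L_\kappa,A\rangle$ is the restriction of a dense class $D$, defined by the same formula from parameters in some $L_{x_n}$. The statement "there are $i\in I-x_n$ and $p\in G\cap L_i$ with $\langle L_i,A\rangle\models p\in D$" is true and $\Sigma_1$. By stability it has witnesses in $L_{x_{n+1}}$. Stability likewise provides common extensions within $G\cap L_\kappa$. $\dashv$

**Proof of Lemma 6.** For tame $P$ all of this is standard; see Friedman [00], Chapter 2, for the forcing theorem. We give a proof that does not assume tameness. The use of set-sized witnesses in (b) follows Stanley's proof of the forcing theorem for pretame forcing (see Holy–Krapf–Schlicht [18]). The argument for (c) is that of Friedman [94], Lemma 1. Write $G$ for $G'$.

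(a) Quantifiers range over $L$, so no names are needed. Define:

- $p$ forces an atomic formula not involving $G$ iff that formula is true;
- $p\Vdash G(y)$ iff $y\in P$ and $p\le y$;
- $p\Vdash\varphi\vee\psi$ iff $p\Vdash\varphi$ or $p\Vdash\psi$;
- $p\Vdash\exists v\,\varphi$ iff $p\Vdash\varphi(y)$ for some $y$;
- $p\Vdash\neg\varphi$ iff no $q\le p$ forces $\varphi$.

Forcing persists to stronger conditions, and the conditions deciding $\varphi$ are dense. The assertion follows by induction on $\varphi$.

(b) For $r\in L$ put $r[G]=\{y\mid (y,p)\in r\text{ for some }p\in G\}$. Thus $\sigma^G=\{\tau^G\mid\tau\in\sigma[G]\}$ and $L[G]=\{\sigma^G\mid\sigma\in L\}$. We have:

$$\text{each set }Z\subseteq L\text{ definable over }\langle L,A,G\rangle\text{ is }r[G]\text{ for some }r\in L.\tag{$\dagger$}$$

Indeed, let $\varphi$ define $Z\subseteq L_\alpha$. By (a) and Replacement, $r=\{(y,p)\in L_\alpha\times (P\cap L_\beta)\mid p\Vdash\varphi(y)\}$ works for large $\beta$. It is constructible by amenability and Lemma 5(c).

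Say that $(\sigma,\tau)$ *matches under* a relation $E$ if $E\cap(\sigma[G]\times\tau[G])$ has domain $\sigma[G]$ and range $\tau[G]$. Write $\sigma\approx\tau$ if $(\sigma,\tau)$ belongs to a relation of the form $r[G]$, $r\in L$, all of whose pairs match under it. Then $\approx$ is definable over $\langle L,A,G\rangle$, and $\sigma\approx\tau$ implies $\sigma^G=\tau^G$ by induction on rank.

For the converse let $E_\alpha=\{(\sigma,\tau)\in L_\alpha\times L_\alpha\mid\sigma^G=\tau^G\}$. All its pairs match under it, so it suffices to show that $E_\alpha$ has the form $r[G]$. Suppose this holds below $\alpha$. If $\sigma,\tau\in L_\alpha$, then $\sigma[G]\cup\tau[G]\subseteq L_\beta$ for some $\beta<\alpha$. Hence $E_\alpha$ consists exactly of the pairs from $L_\alpha$ that match under $\approx$, and $(\dagger)$ applies.

So $\langle L[G],\in,G,A\rangle$ is interpreted in $\langle L,A,G\rangle$. Equality is $\approx$, we have $\sigma^G\in\tau^G$ iff $\sigma\approx\tau'$ for some $\tau'\in\tau[G]$, and each $y\in L$ is represented by its canonical name $\check y$. This gives the translation.

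The class $L[G]$ is transitive, and each subset of it is included in one of its elements $(L_\alpha\times\{1\})^G$. It satisfies Separation: by $(\dagger)$, the members of $\sigma[G]$ whose values satisfy a given formula form a set $r[G]$, and $r^G$ is the required subset of $\sigma^G$. A class with these three properties is an inner model (see Jech [03], Theorem 13.9). It contains $G\cap L_\alpha$, the value of $\{(\check p,p)\mid p\in P\cap L_\alpha\}$.

(c) If $0^\#\in L[G]$, the interpretation in (b) makes $I$ definable over $\langle L,A,G\rangle$ from a name for $0^\#$. By Lemma 5(c), the satisfaction relation of $\langle L,A\rangle$ is then definable there too. By (a), $\langle L,A,G\rangle$ defines its own satisfaction relation, contrary to Tarski's theorem. $\dashv$

**Proof of Corollary 2.** This is the standard extraction of good indiscernibles. Fix a generic $G$. Let $C$ be the CUB class of $\Sigma_1$-stable $\alpha$ such that $L_\alpha$ contains the parameters of $P$. Its members are closed under Gödel pairing, which we use to code formulas with ordinal parameters by ordinals.

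For $n$-tuples $u<v$ from $C$ let $f(u\cup v)=1+\xi$, where $\xi<\min u$ is the least code of a $\Sigma_1$ formula taking different truth values in $\mathcal W$ at $u$ and $v$. Let $f$ be $0$ when there is no such code, and on sets of odd size. Take a homogeneous $X$ of ordertype $\omega$.

The value of $f$ on $[X]^{2n}$ is $0$, since one formula cannot take pairwise different truth values at three tuples $u<v<w$. So any two $n$-tuples from $X-\gamma$ agree with a common later tuple on all $\Sigma_1$ formulas with parameters below $\gamma$. Thus $X$ is good. $\dashv$

**Question.** In a remark following his proof, Friedman replaces $X$ by a descending sequence of sets $X_n$ of ordertype at least $\omega+\omega$, where $X_n$ is indiscernible only for $n$-tuples. Does ordertype $\omega$ suffice in that variant too?

## References

Friedman [94] S. D. Friedman, *The Genericity Conjecture*, Journal of Symbolic Logic **59**, 606–614. arXiv:math/9211203.

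Friedman [98] S. D. Friedman, *Generic Saturation*, Journal of Symbolic Logic **63**. arXiv:math/9609202.

Friedman [00] S. D. Friedman, *Fine Structure and Class Forcing*, de Gruyter.

Holy–Krapf–Schlicht [18] P. Holy, R. Krapf and P. Schlicht, *Characterizations of Pretameness and the Ord-cc*, Annals of Pure and Applied Logic **169**. arXiv:1710.10825.

Jech [03] T. Jech, *Set Theory*, third millennium edition, Springer.
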